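\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\Ric}{Ric}

\title[The fractional Bochner formula on complete manifolds]{The fractional Bochner formula on every complete manifold, with applications to curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli and Gennaioli proved a Bochner formula for the fractional Laplacian under a global integrability hypothesis on the Hessian and Ricci terms. We remove this hypothesis. On every complete Riemannian manifold the formula holds pointwise as a principal value, with cutoffs that do not depend on the function. It converges absolutely everywhere as soon as its positive or its negative part converges at one point. Explicit surfaces show that this criterion is strictly weaker than the earlier hypothesis, and that the principal value is needed in general. The proof rests on a Duhamel formula with a sharp growth condition.

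We also prove that $\Ric\ge-K$ implies the dimension-free Bakry-\'Emery condition ${\rm CD}(-2(2K)^s,\infty)$ for $(-\Delta)^s$. On a closed manifold the curvature of $(-\Delta)^s$ is positive for all small $s$, and for every $s\in(0,1)$ if $\Ric\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Bochner formula of Caselli and Gennaioli \cite{CG} expresses a commutator of the fractional Laplacian as a Poisson integral of the Hessian and Ricci terms of the Caffarelli-Silvestre (CS) extension $U$. It assumes that the sum of these terms is integrable over the whole extended space. In this paper we show that completeness of the manifold is the only hypothesis needed.

The difficulty is an integration by parts at infinity. Without curvature bounds there is no global control on the derivatives of $|\nabla U|^2$, nor on the Laplacian of the usual cutoff functions. We use two facts instead. First, $|\nabla U|^2$ always belongs to the dual of the energy space. Second, the Poisson kernel is an increasing limit of kernels with bounded support whose weighted Laplacians tend to zero \emph{in the energy space}. We obtain these kernels by adding a potential that blows up on the boundary of a large cylinder.

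We then turn to the iterated carr\'e du champ of the fractional Laplacian, and bound it from below in terms of the Ricci curvature.

\subsection{Relation to prior work}

We use the extension of \cite{CS} in the spectral form of \cite{ST}. The Duhamel approach to pointwise identities, and the form of the Bochner identity, are due to \cite[Proposition 1.1 and Theorem 1.3]{CG}. These are the results we improve, and we know of no later weakening of their hypotheses.

Cutoff functions with small Laplacian are constructed in \cite{Gun,BS} under lower Ricci bounds. On general complete manifolds, Liouville and positivity preserving properties hold in $L^p$ for $1<p<\infty$ \cite{Yau,PVV}. They can fail in $L^1$ \cite{BM}, which is where the energy estimate places $|\nabla U|^2$. Our estimate for the truncated kernels borrows from the separation theory of Everitt and Giertz \cite{EG} the condition $|\nabla q|^2\le q^3$ on a potential $q$; see \cite{Mil} for separation on manifolds.

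The $\Gamma$-calculus of the fractional Laplacian is discussed in \cite[Section 20]{Gar}. On $\R^n$ no curvature-dimension inequality with finite dimension holds \cite{SWZ}. Fontes \cite{Fon} proved ${\rm CD}(1,\infty)$ on the circle for $s=1/2$, and obtained a conditional positive bound for $s<1/2$. He conjectured positivity for $s>1/2$, and left open the case of spheres and compact Lie groups. Theorem \ref{thm:CD} gives positivity for all $s$ on the circle, on spheres, and on compact Lie groups with bi-invariant metrics.

\subsection{Main results}

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, $\mu$ is its volume measure, and $s\in(0,1)$. We write $\Lambda^s:=-(-\Delta)^s$ for the spectral fractional Laplacian. On $\tM:=M\times(0,\infty)$ we use
\[
dm:=z^{1-2s}\,d\mu\,dz,\qquad L:=\Delta+\partial_z^2+\frac{1-2s}{z}\,\partial_z .
\]
With $\cP_z$ the fractional Poisson operator \eqref{eq:poisson}, set
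\[
\cI[F](x):=\beta_s\int_0^\infty \cP_z\big(F(\cdot,z)\big)(x)\,z^{1-2s}\,dz,
\qquad \beta_s:=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)} .
\]

We call $V\in C^\infty(\tM)$ \emph{admissible} if the limits
\[
v:=\lim_{z\downarrow0}V(\cdot,z),\qquad N:=\lim_{z\downarrow0}z^{1-2s}\partial_zV(\cdot,z)
\]
exist locally uniformly, $v\in C_c^\infty(M)$, and $\int_0^1\sup_E(|\nabla V|+|LV|)(\cdot,z)\,z^{1-2s}dz<\infty$ for every compact $E\subset M$. The behavior of $V$ at infinity is measured in a negative norm. For $x\in M$ let $Z_R:=B_R(x)\times(0,R)$ and
\[
\|V\|_{*,R}:=\sup\Big\{\int Vf\,dm\ :\ f\in C_c^\infty(Z_R),\ \int|\tn f|^2dm\le1\Big\}.
\]

\begin{theorem}[Sharp Duhamel formula]\label{thm:duhamel}
Let $x\in M$. There are Borel functions $\chi_{x,R}:\tM\to[0,1]$, $R\ge3$, which vanish outside $Z_{2R}$ and increase to $1$ almost everywhere as $R\uparrow\infty$, with the following property. For every admissible $V$ such that
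\begin{equation}\label{eq:growth}
\|V\|_{*,R}=o(R^{2+s})\qquad\text{as }R\to\infty,
\end{equation}
we have
\begin{equation}\label{eq:duhamel}
\Lambda^sv(x)-\beta_sN(x)=\lim_{R\to\infty}\cI[\chi_{x,R}\,LV](x).
\end{equation}
If one of $\cI[(LV)_\pm](x)$ is finite, then both are, and the limit equals $\cI[LV](x)$. The statement is false with $O(R^{2+s})$ in \eqref{eq:growth}.
\end{theorem}

In \cite[Proposition 1.1]{CG} it is assumed that $LV\in L^1(m)$ and that $V$ has finite energy and zero trace. By Hardy's inequality the last two conditions give $\|V\|_{*,R}=O(R^2)$. Theorem \ref{thm:duhamel} makes no global assumption on any derivative of $V$, and has no boundary term at infinity. Its conclusion is pointwise rather than distributional, which is why we ask for local regularity at $z=0$.

\subsection{Applications}
Following \cite{CG}, for $u\in C_c^\infty(M)$ we consider
\begin{align*}
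\Gamma_1(u,v)&:=\tfrac12\big(\Lambda^s(uv)-u\Lambda^sv-v\Lambda^su\big), &
\Gamma_2(u)&:=\tfrac12\Lambda^s\Gamma_1(u)-\Gamma_1(u,\Lambda^su),\\
\mathcal A(u)&:=\tfrac12\Delta\Gamma_1(u)-\Gamma_1(u,\Delta u), &
\mathcal B(u)&:=\tfrac12\Lambda^s|\nabla u|^2-\nabla u\cdot\nabla\Lambda^su,
\end{align*}
where $\Gamma_1(u):=\Gamma_1(u,u)$. With $U(\cdot,z):=\cP_zu$, put
\[
Q:=|\nabla^2U|^2+|\nabla\partial_zU|^2+\Ric(\nabla U,\nabla U).
\]

\medskip
\noindent\textbf{$\bullet$ Bochner's formula without integrability assumptions.} The next statement is the central result of the paper.

\begin{theorem}[Unconditional fractional Bochner formula]\label{thm:bochner}
For every $u\in C_c^\infty(M)$ and every $x\in M$,
\begin{equation}\label{eq:pv}
\mathcal A(u)(x)=\mathcal B(u)(x)=\lim_{R\to\infty}\cI[\chi_{x,R}\,Q](x).
\end{equation}
Moreover, exactly one of the following alternatives occurs.
\begin{itemize}
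\item[(a)] Both $\cI[Q_+]$ and $\cI[Q_-]$ are finite at every point, and everywhere on $M$
\[
\mathcal A(u)=\mathcal B(u)=\beta_s\int_0^\infty\cP_z\Big(|\nabla^2U|^2+|\nabla\partial_zU|^2+\Ric(\nabla U,\nabla U)\Big)z^{1-2s}\,dz .
\]
\item[(b)] Both $\cI[Q_+]$ and $\cI[Q_-]$ are infinite at every point.
\end{itemize}
In particular, {\rm(a)} occurs if $\cI[\Ric(\nabla U,\nabla U)_-]$ is finite at one point, or if one of $Q_\pm$ lies in $L^1(m)$.
\end{theorem}

Thus the formula without cutoffs is true whenever its right-hand side is not of the form $\infty-\infty$. In the remaining case \eqref{eq:pv} still holds, with the same cutoffs for all $u$. Since $|\nabla\partial_zU|^2$ always lies in $L^1(m)$, the hypothesis of \cite[Theorem 1.3]{CG} is equivalent to $Q\in L^1(m)$.

\medskip
\noindent\textbf{$\bullet$ Optimality.} For $\gamma>0$ take $h\in C^\infty(\R)$ with $h(r)=0$ for $r\le1$ and $h'(r)=\cos(r^{1+\gamma})$ for $r\ge2$. Let $M_\gamma$ be $\R\times\mathbb S^1$ with the metric $dr^2+e^{2h(r)}d\theta^2$. As $h$ is bounded, $M_\gamma$ is bi-Lipschitz to the flat cylinder.

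\begin{theorem}[Two different thresholds]\label{thm:example}
Let $u=u(r)\in C_c^\infty(M_\gamma)$ be nonnegative and not identically zero. Then $Q\in L^1(m)$ if and only if $\gamma<1+2s$, while alternative {\rm(a)} occurs if and only if $\gamma<2+2s$.
\end{theorem}

For $1+2s\le\gamma<2+2s$ the formula therefore converges absolutely although the hypothesis of \cite{CG} fails. For $\gamma\ge2+2s$ the cutoffs in \eqref{eq:pv} cannot be omitted.

\medskip
\noindent\textbf{$\bullet$ Bakry-\'Emery curvature of the fractional Laplacian.} Let $\kappa_s(M)$ be the supremum of all $\kappa\in\R$ such that $\Gamma_2(u)\ge\kappa\,\Gamma_1(u)$ for every $u\in C_c^\infty(M)$. The equality $\mathcal A=\mathcal B$ will come from a general symmetry, Lemma \ref{lem:sym}. Together with the gradient estimate for the heat flow, that symmetry also gives the following bounds.

\begin{theorem}[Fractional curvature bounds]\label{thm:CD}
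\leavevmode
\begin{itemize}
\item[(i)] If $\Ric\ge-K$ with $K\ge0$, then $\kappa_s(M)\ge-2(2K)^s$.
\item[(ii)] If $M$ is closed, of dimension $n$ and diameter $D$, and $\Ric\ge0$, then $\kappa_s(M)\ge c_n(1-s)D^{-2s}$, where $c_n>0$ depends only on $n$.
\item[(iii)] If $M$ is closed, then $\lim_{s\downarrow0}\kappa_s(M)=\frac12$. If in addition $\min\Ric\le0$, the minimum being over unit vectors, then $\lim_{s\uparrow1}\kappa_s(M)=\min\Ric$.
\end{itemize}
\end{theorem}

The factor $1-s$ in (ii) is optimal, since $u=\cos\theta$ gives $\kappa_s(\mathbb S^1)\le2-2^{2s-1}$, as computed in \cite{Fon}. By (iii), the fractional Laplacian of a closed hyperbolic manifold has positive curvature for small $s$ and negative curvature for $s$ near $1$.

\section{Extension framework and the sharp Duhamel formula}

We use the notation below. Integrals with no domain indicated are over $\tM$.

\begin{center}
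\begin{tabular}{ll}
$\nabla,\ \nabla^2,\ \Delta$ & gradient, Hessian and Laplacian of $M$;\\
$\tn$ & the gradient $(\nabla,\partial_z)$ of $\tM$;\\
$P_t,\ H_t(x,y)$ & heat semigroup and heat kernel of $M$;\\
$\mathcal D$ & the Fr\'echet space $\bigcap_k{\rm Dom}(\Delta^k)\subset L^2(M)$;\\
$\rho(y,z)$ & the $1$-Lipschitz function $\max\{d(x,y),z\}$, so that $Z_R=\{\rho<R\}$.
\end{tabular}
\end{center}

In this section $x$ is fixed, balls are centered at $x$, and constants $C$ may depend on $M$, $s$ and $x$. The Poisson operator is
\begin{equation}\label{eq:poisson}
\cP_z=\frac{z^{2s}}{4^s\Gamma(s)}\int_0^\infty P_t\,e^{-z^2/4t}\frac{dt}{t^{1+s}}
=\psi\big(z\sqrt{-\Delta}\big),\qquad \psi(r)=\frac{2^{1-s}}{\Gamma(s)}r^sK_s(r),
\end{equation}
where $K_s$ is the modified Bessel function; see \cite{ST}. Its kernel $\Phi(y,z)=\Phi_x(y,z):=\cP_z(x,y)$ is smooth and positive, and satisfies $L\Phi=0$ and $\int_M\Phi(\cdot,z)\,d\mu\le1$. Note that $\cI[F](x)=\beta_s\int\Phi F\,dm$.

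The functions $\psi(r)$ and $r^{1-2s}\psi'(r)$ decay exponentially, and tend to $1$ and $-1/\beta_s$ as $r\downarrow0$. Also, $\mathcal D$ embeds continuously in $C^\infty(M)$ by elliptic regularity. For $u\in C_c^\infty(M)$ the spectral theorem therefore gives
\begin{equation}\label{eq:trace}
U(\cdot,z)\to u,\qquad \beta_sz^{1-2s}\partial_zU(\cdot,z)\to\Lambda^su\qquad\text{in }C^\infty_{\rm loc}(M)\text{ as }z\downarrow0,
\end{equation}
and
\begin{equation}\label{eq:L2}
\nabla U,\quad z\Delta U,\quad \Delta U,\quad\nabla\partial_zU\ \in L^2(m).
\end{equation}
Indeed, by scaling in $z$, the first two norms in \eqref{eq:L2} are finite multiples of $\|(-\Delta)^{s/2}u\|_{L^2}$, and the last two are finite multiples of $\|(-\Delta)^{(1+s)/2}u\|_{L^2}$.

Our energy space is
\[
\cH:=\{f\in H^1_{\rm loc}(\tM):\tn f,\ f/z\in L^2(m)\},\qquad\|f\|_\cH:=\|\tn f\|_{L^2(m)}.
\]
The metric $z^{-2}(g+dz^2)$ is complete. Hence there are compactly supported Lipschitz functions $\theta_j:\tM\to[0,1]$, eventually equal to $1$ on each compact set, with $|\tn\theta_j|\le1/(jz)$. Multiplying by $\theta_j$ and mollifying, we approximate any $f\in\cH$ by functions in $C_c^\infty(\tM)$, both in energy and in $L^2(z^{-2}m)$. An integration by parts in $z$ then yields Hardy's inequality
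\begin{equation}\label{eq:hardy}
\|f/z\|_{L^2(m)}\le s^{-1}\|f\|_\cH ,
\end{equation}
so $\cH$ is a Hilbert space. We will use Caccioppoli's inequality in the following form.

\begin{lemma}\label{lem:cacc}
Let $q\ge0$ be bounded, and let $f\in H^1_{\rm loc}(\tM)$ satisfy $Lf\ge qf$ weakly. Let $w$ be locally Lipschitz, with $wf_+/z$ and $f_+\tn w$ in $L^2(m)$. Then $wf_+\in\cH$ and
\[
\|wf_+\|_\cH^2+\int qw^2f_+^2\,dm\le\int|\tn w|^2f_+^2\,dm .
\]
In particular, if $f_+/z\in L^2(m)$ then $f\le0$.
\end{lemma}

\begin{proof}
Testing with $\theta_j^2w^2f_+$ gives
\[
\int\Big(|\tn(\theta_jwf_+)|^2+q\,\theta_j^2w^2f_+^2\Big)dm\le\int|\tn(\theta_jw)|^2f_+^2\,dm .
\]
Since $\|wf_+\tn\theta_j\|_{L^2(m)}\le j^{-1}\|wf_+/z\|_{L^2(m)}$, the inequality follows from Fatou's lemma. For the last claim take $w=1$ and use \eqref{eq:hardy}.
\end{proof}

\subsection{Truncation of the Poisson kernel}

\begin{proposition}\label{prop:trunc}
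There are Borel functions $0\le\Phi_R\le\Phi$, $R\ge3$, which vanish outside $Z_{2R}$ and increase to $\Phi$ almost everywhere, such that the distribution $g_R:=L\Phi_R$ on $\tM$ belongs to $\cH$, is supported in $\{R\le\rho\le2R\}$, and satisfies
\begin{equation}\label{eq:key}
\|g_R\|_\cH\le CR^{-2-s}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: bounded potentials.} Let $\zeta:=\min\{1,(3-\rho)_+\}$ and $\Psi:=(1-\zeta)\Phi$. By Lemma \ref{lem:tail} we may apply Lemma \ref{lem:cacc} with $f=\Phi$, $q=0$ and $w=1-\zeta$. Hence $\Psi\in\cH$.

Let $q\ge0$ be bounded and vanish on $Z_3$. The functional
\[
f\longmapsto\|f-\Psi\|_\cH^2+\int qf^2\,dm
\]
is strictly convex, coercive and lower semicontinuous on $\cH$, and is finite at $0$. Let $\Psi^q$ be its minimizer and put $\Phi^q:=\zeta\Phi+\Psi^q$. Since $\Phi^q-\Phi=\Psi^q-\Psi$ and $q\zeta=0$, the Euler-Lagrange equation reads
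\[
L\Phi^q=q\,\Phi^q\quad\text{in }\tM .
\]
We have $(-\Phi^q)_+\le|\Psi^q|$, so $\Phi^q\ge0$ by Lemma \ref{lem:cacc}. If $q\ge q'$, then $f=\Phi^q-\Phi^{q'}$ lies in $\cH$ and satisfies $Lf\ge q'f$. The same lemma gives
\begin{equation}\label{eq:mono}
0\le\Phi^q\le\Phi^{q'}\le\Phi^0=\Phi .
\end{equation}

\emph{Step 2: the main estimate.} Define
\[
q_R:=16\Big(\frac1{(2R-\rho)^2}-\frac1{R^2}\Big)_+\ \text{ on }Z_{2R},\qquad q_R:=+\infty\ \text{ elsewhere}.
\]
This potential vanishes on $Z_R$ and is nonincreasing in $R$. For $j\in\mathbb N$ the function $q=q_{R,j}:=\min\{q_R,j\}$ is bounded and Lipschitz. Its gradient vanishes almost everywhere outside $\{R<\rho<2R\}\cap\{q_R<j\}$. On that set, the inequality $(a+b)^3\le4(a^3+b^3)$ gives
\[
|\tn q|^2\le\frac{2^{10}}{(2R-\rho)^6}=2^{10}\Big(\frac q{16}+\frac1{R^2}\Big)^3\le q^3+2^{12}R^{-6}.
\]
By \eqref{eq:mono} and Lemma \ref{lem:tail}, we may apply Lemma \ref{lem:cacc} with $f=\Phi^q$ and $w=q$. It shows that $\int q^3(\Phi^q)^2dm$ is finite and that
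\[
\|q\Phi^q\|_\cH^2+\int q^3(\Phi^q)^2dm\le\int q^3(\Phi^q)^2dm+2^{12}R^{-6}\int_{\{R<\rho<2R\}}\Phi^2\,dm .
\]
The cubic terms cancel. As $z<2R$ in the last integral, Lemma \ref{lem:tail} yields, uniformly in $j$,
\begin{equation}\label{eq:keyj}
\|q\Phi^q\|_\cH^2\le CR^{-4}\int_{\{\rho\ge R\}}\frac{\Phi^2}{z^2}\,dm\le CR^{-4-2s}.
\end{equation}

\emph{Step 3: passage to the limit.} By \eqref{eq:mono}, $\Phi^{q_{R,j}}$ decreases as $j\to\infty$ to a function $0\le\Phi_R\le\Phi$, which is nondecreasing in $R$. By \eqref{eq:keyj}, a subsequence of $q_{R,j}\Phi^{q_{R,j}}$ converges weakly in $\cH$ to some $g_R$ satisfying \eqref{eq:key}. Then $L\Phi_R=g_R$ in distributions on all of $\tM$, and $g_R=0$ on $Z_R$. Outside $Z_{2R}$ we have $q_{R,j}=j$, so \eqref{eq:keyj} and \eqref{eq:hardy} force $\Phi_R=0$ there. This also gives the claim on the support of $g_R$.

Finally, let $f\in C_c^\infty(\tM)$. For large $R$ we have $q_{R,j}f=0$, so minimality gives $\|\Phi-\Phi^{q_{R,j}}\|_\cH\le\|\Psi-f\|_\cH$. Therefore
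\[
\|(\Phi-\Phi_R)/z\|_{L^2(m)}\le s^{-1}\|\Psi-f\|_\cH .
\]
Since $C_c^\infty(\tM)$ is dense in $\cH$, we conclude that $\Phi_R\uparrow\Phi$ almost everywhere.
\end{proof}

\subsection{Proof of the sharp Duhamel formula}

\begin{proof}[Proof of Theorem \ref{thm:duhamel}]
Set $\chi_{x,R}:=\Phi_R/\Phi$. For admissible $V$, the function $\Phi\,LV$ is $m$-integrable on every $Z_R$, because $\int_M\Phi(\cdot,z)\,d\mu\le1$.

\emph{Step 1: bounded support.} Suppose that $V$ vanishes outside some $Z_R$. We claim that
\begin{equation}\label{eq:local}
\beta_s\int\Phi\,LV\,dm=\Lambda^sv(x)-\beta_sN(x).
\end{equation}
Let $J(z):=z^{1-2s}\int_M(\Phi\,\partial_zV-V\partial_z\Phi)\,d\mu$. Green's formula on $M$ gives $J'(z)=z^{1-2s}\int_M\Phi\,LV\,d\mu$, and $J=0$ for large $z$. It remains to compute $J(0^+)$. Write
\[
J(z)=\cP_z\big(z^{1-2s}\partial_zV\big)(x)-z^{1-2s}\partial_z\cP_zv(x)-(z\partial_z\cP_z)\Big(\frac{V(\cdot,z)-v}{z^{2s}}\Big)(x).
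\]
From \eqref{eq:poisson},
\[
\cP_z=\frac1{\Gamma(s)}\int_0^\infty P_{z^2/4\tau}\,e^{-\tau}\tau^{s-1}d\tau,\qquad
z\partial_z\cP_z=\frac2{\Gamma(s)}\int_0^\infty P_{z^2/4\tau}\,(s-\tau)e^{-\tau}\tau^{s-1}d\tau .
\]
Both families are uniformly bounded on $L^\infty(M)$, and the weights have total mass $1$ and $0$ respectively. Since $N\in C_c(M)$, it follows that $\cP_zN(x)\to N(x)$ and $z\partial_z\cP_zN(x)\to0$. Now $z^{1-2s}\partial_zV\to N$ and $z^{-2s}(V-v)\to N/(2s)$ uniformly. Using \eqref{eq:trace} for the middle term, we get $J(0^+)=N(x)-\beta_s^{-1}\Lambda^sv(x)$. This proves \eqref{eq:local}.

\emph{Step 2: the general case.} Choose $\eta_1\in C_c^\infty(M)$ equal to $1$ on $B_2\cup\operatorname{supp}v$, and $\eta_2\in C_c^\infty([0,\infty))$ equal to $1$ on $[0,1]$. Then $V_0:=\eta_1(y)\eta_2(z)V$ and $V_1:=V-V_0$ are admissible. By Step 1 and dominated convergence,
\[
\beta_s\int\Phi_R\,LV_0\,dm\longrightarrow\Lambda^sv(x)-\beta_sN(x).
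\]

We now show that $V_1$ does not contribute. Fix $R$. Let $\sigma_\ep(z)=\sigma(z/\ep)$, where $\sigma$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. The support of $\sigma_\ep V_1$ meets $\{\rho\le2R\}$ in a compact subset of $\tM$, so
\begin{equation}\label{eq:ibp}
\int\Phi_R\,L(\sigma_\ep V_1)\,dm=\int g_R\,\sigma_\ep V_1\,dm .
\end{equation}
As $V_1$ has zero trace, $|V_1|+z|\partial_zV_1|\le C_Rz^{2s}$ on $Z_{2R}$. Hence $|L(\sigma_\ep V_1)-\sigma_\ep LV_1|\le C_R\,\ep^{2s-2}$ there. For small $\ep$ this difference vanishes unless $\ep\le z\le2\ep$ and $y\notin B_2$. Moreover $\int_{B_{2R}\setminus B_2}\Phi(\cdot,z)\,d\mu\le C_Rz^{2s}$ by \eqref{eq:slice}. So the difference contributes at most
\[
C_R\,\ep^{2s-2}\,\ep^{2s}\,\ep^{2-2s}=C_R\,\ep^{2s}
\]
to the left side of \eqref{eq:ibp}. Letting $\ep\downarrow0$ gives $\int\Phi_R\,LV_1\,dm=\int g_RV_1\,dm$.

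For large $R$ we have $V_1=V$ on the support of $g_R$. The function $g_R$ is a limit in $\cH$ of functions in $C_c^\infty(Z_{3R})$. Their integrals against $V$ converge, by \eqref{eq:hardy} and because $V$ is bounded on $Z_{3R}$. By \eqref{eq:key} and \eqref{eq:growth},
\[
\Big|\int\Phi_R\,LV_1\,dm\Big|\le\|g_R\|_\cH\|V\|_{*,3R}\le CR^{-2-s}\|V\|_{*,3R}\longrightarrow0 .
\]
This proves \eqref{eq:duhamel}.

\emph{Step 3: the remaining claims.} The finite numbers $\cI[\chi_{x,R}(LV)_\pm](x)$ increase to $\cI[(LV)_\pm](x)$, and their difference has a finite limit. The two limits are therefore both finite or both infinite. In the first case their difference is $\cI[LV](x)$.

Lastly, let $M$ be closed and $V=z^{2s}$. Then $LV=0$, $v=0$ and $N=2s$, so \eqref{eq:duhamel} fails. On the other hand, \eqref{eq:hardy} gives $\|V\|_{*,R}\le s^{-1}\|zV\|_{L^2(Z_R,m)}\le CR^{2+s}$.
\end{proof}

\section{Proof of the main results}

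\subsection{Unconditional Bochner formula: proof of Theorem \ref{thm:bochner}}

Let $S,S'$ be real functions of $-\Delta$ with at most polynomial growth. These operators preserve $\mathcal D$ and commute on it. For $u\in C_c^\infty(M)$ and $v\in\mathcal D$ set
\[
\sC_S(u,v):=\tfrac12\big(S(uv)-uSv-vSu\big),\qquad
\sG_{S,S'}(u):=\tfrac12S\,\sC_{S'}(u)-\sC_{S'}(u,Su),
\]
where $\sC_{S'}(u):=\sC_{S'}(u,u)\in\mathcal D$. Thus $\mathcal A=\sG_{\Delta,\Lambda^s}$, $\mathcal B=\sG_{\Lambda^s,\Delta}$ and $\Gamma_2=\sG_{\Lambda^s,\Lambda^s}$. In particular, all three are well-defined smooth functions.

\begin{lemma}\label{lem:sym}
The expression $\sG_{S,S'}(u)$ is bilinear and symmetric in $(S,S')$.
\end{lemma}

\begin{proof}
Expanding the definition,
\begin{equation}\label{eq:G}
4\sG_{S,S'}(u)=SS'(u^2)-2S(uS'u)-2S'(uSu)+2u\,S'Su+2(Su)(S'u).
\end{equation}
Each operator here acts on an element of $\mathcal D$, where $SS'=S'S$.
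\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Lemma \ref{lem:sym} gives $\mathcal A(u)=\mathcal B(u)$. Let $V:=|\nabla U|^2$. As in \cite{CG}, the classical Bochner formula on each slice and $LU=0$ give $LV=2Q$. By \eqref{eq:trace}, on compact subsets of $M$ and for $z\le1$, we have $|\nabla V|\le C$ and $|Q|\le C(1+z^{4s-2})$. So $V$ is admissible, with
\[
v=|\nabla u|^2,\qquad\beta_sN=2\nabla u\cdot\nabla\Lambda^su,\qquad\Lambda^sv-\beta_sN=2\mathcal B(u).
\]
For $f\in C_c^\infty(\tM)$, integrate by parts on $M$ and use $|U|\le\|u\|_{L^\infty}$ and \eqref{eq:hardy}:
\begin{align*}
\int Vf\,dm&=-\int U\,\nabla U\cdot\nabla f\,dm-\int U\,\Delta U\,f\,dm\\
&\le\|u\|_{L^\infty}\Big(\|\nabla U\|_{L^2(m)}+s^{-1}\|z\Delta U\|_{L^2(m)}\Big)\|f\|_\cH .
\end{align*}
By \eqref{eq:L2}, $\|V\|_{*,R}$ is bounded in $R$. Theorem \ref{thm:duhamel} now gives \eqref{eq:pv}. It also shows that at each point $\cI[Q_\pm]$ are both finite or both infinite, and that $\mathcal B(u)=\cI[Q]$ where they are finite.

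Since $\Phi_x|Q|$ is integrable on bounded cylinders, Lemma \ref{lem:harnack} shows that finiteness of $\cI[|Q|]$ at one point implies finiteness at every point. This is the dichotomy. The last assertion follows from $Q_-\le\Ric(\nabla U,\nabla U)_-$ and from $\int_M\cI[Q_\pm]\,d\mu\le\beta_s\int Q_\pm\,dm$.
\end{proof}

\subsection{Optimality: proof of Theorem \ref{thm:example}}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By symmetry $U=U(r,z)$. We have $\Delta U=U_{rr}+h'U_r$ and $|\nabla^2U|^2=U_{rr}^2+h'^2U_r^2$, and the Gauss curvature is $-h''-h'^2$. Therefore
\[
Q=U_{rr}^2+U_{rz}^2-h''U_r^2 .
\]
Since $h'$ is bounded, \eqref{eq:L2} shows that $E:=U_r^2+U_{rr}^2+U_{rz}^2\in L^1(m)$.

A metric uniformly equivalent to a complete metric with $\Ric\ge0$ has two-sided Gaussian heat kernel bounds \cite{SC}. Here this means that $H_t(y,y')$ lies between two functions of the form $C\min\{t,\sqrt t\}^{-1}e^{-c\,d(y,y')^2/t}$. Fix $x\in\{r=0\}$. Inserting these bounds in \eqref{eq:poisson}, we find $R_0$ such that
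\begin{equation}\label{eq:size}
U\asymp\Phi\asymp z^{2s}\rho^{-1-2s}\quad\text{and}\quad\rho\asymp|r|+z\qquad\text{on }\{\rho\ge R_0\}.
\end{equation}
Both $|Q|$ and $\Phi|Q|$ are integrable on bounded cylinders, so only large $R$ matter below.

\emph{Convergence.} Apply Lemma \ref{lem:cacc} with $f=U$, $q=0$, and a cutoff $w$ which equals $1$ on $\{R\le\rho\le2R\}$, is supported in $\{R/2\le\rho\le3R\}$, and has $|\tn w|\le2/R$. Since $m(Z_{3R})\le CR^{3-2s}$, \eqref{eq:size} gives
\[
\int_{\{R\le\rho\le2R\}}|h''|U_r^2\,dm\le CR^\gamma\int_{\{R\le\rho\le2R\}}U_r^2\,dm\le CR^{\gamma-1-2s}.
\]
Sum over dyadic $R$, using $|Q|\le E+|h''|U_r^2$ and $\Phi\le C/\rho$. We get $Q\in L^1(m)$ if $\gamma<1+2s$, and $\Phi Q\in L^1(m)$ if $\gamma<2+2s$.

\emph{Divergence.} By \eqref{eq:size} there is $A\ge2$ such that $U(R,z)-U(AR,z)\ge c/R$ for all large $R$ and all $z\in[R,2R]$. By Cauchy-Schwarz, $\int_R^{AR}U_r^2\,dr\ge cR^{-3}$ for these $z$. For $r\ge2$ write
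\[
|h''(r)|=\frac{2(1+\gamma)}\pi r^\gamma+b'(r),\qquad b(r):=\int_0^{r^{1+\gamma}}\Big(|\sin t|-\frac2\pi\Big)dt .
\]
The function $b$ is bounded. On an interval $I$ of length at least $1$ we have $\sup_IU_r^2\le C\int_IE\,dr$, so an integration by parts gives $|\int_Ib'U_r^2\,dr|\le C\int_IE\,dr$. Put $\Omega_R:=(R,AR)\times\mathbb S^1\times(R,2R)$. Since $d\mu\asymp dr\,d\theta$, we obtain
\[
\int_{\Omega_R}|Q|\,dm\ge cR^{\gamma-1-2s}-C\int_{\Omega_R}E\,dm .
\]
The sets $\Omega_{A^k}$ are disjoint, and $\Phi\asymp1/R$ on $\Omega_R$. Summing over large $k$ gives $Q\notin L^1(m)$ if $\gamma\ge1+2s$, and $\Phi Q\notin L^1(m)$ if $\gamma\ge2+2s$. By Theorem \ref{thm:bochner}, alternative (a) is equivalent to $\Phi Q\in L^1(m)$.
\end{proof}

\subsection{Fractional curvature bounds: proof of Theorem \ref{thm:CD}}

Assume $\Ric\ge-K$ with $K\ge0$. We use the classical facts that $P_t1=1$ and $|\nabla P_tv|^2\le e^{2Kt}P_t|\nabla v|^2$ for $v\in\mathcal D$; see \cite[Chapter 3]{BGL}. For an interval $I\subset(0,\infty)$ put
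\[
D_t:=P_t-{\rm Id},\qquad\nu(dt):=\frac s{\Gamma(1-s)}\frac{dt}{t^{1+s}},\qquad S_I:=\int_ID_t\,\nu(dt).
\]
The integral converges strongly on $\mathcal D$. Since $\int_0^\infty(1-e^{-\lambda t})\,\nu(dt)=\lambda^s$, we have $S_{(0,\infty)}=\Lambda^s$. We also record that
\begin{equation}\label{eq:nu}
\int_0^Tt\,\nu(dt)=\frac{s\,T^{1-s}}{\Gamma(2-s)},\qquad\nu([T,\infty))=\frac{T^{-s}}{\Gamma(1-s)} .
\end{equation}
The form $\sC_{S_I}=\int_I\sC_{D_\tau}\,\nu(d\tau)$ is positive semidefinite, because
\[
\sC_{D_\tau}(v,w)(x)=\frac12\int_MH_\tau(x,y)\big(v(y)-v(x)\big)\big(w(y)-w(x)\big)\,d\mu(y).
\]
We use these expressions to define $\sC_{S_I}(v)$ for bounded $v$ as well.

\begin{lemma}\label{lem:comm}
Let $u\in C_c^\infty(M)$, $S=S_I$ and $t>0$. The inequality
\begin{equation}\label{eq:comm}
\sC_S(P_tu)\le c\,P_t\sC_S(u)
\end{equation}
holds with $c=e^{2Kt}$. Whenever it holds with some $c>0$, we have $\sG_{D_t,S}(u)\ge\frac{1-c}2\,\sC_S(u)$.
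\end{lemma}

\begin{proof}
For $v=u$ and for $v=P_tu$, the functions $v$, $|\nabla v|$ and $\Delta v$ are bounded. The usual interpolation formula for $P_\tau(v^2)-(P_\tau v)^2$ gives
\[
2\sC_{D_\tau}(v)=(D_\tau v)^2+2\int_0^\tau P_\sigma|\nabla P_{\tau-\sigma}v|^2\,d\sigma .
\]
Take $v=P_tu$. Apply Jensen's inequality to the first term and the gradient estimate to the second. This yields $\sC_{D_\tau}(P_tu)\le e^{2Kt}P_t\sC_{D_\tau}(u)$, and integration over $\tau\in I$ proves the first claim. For the second, the definition of $\sG$ gives
\[
2\sG_{D_t,S}(u)=P_t\sC_S(u)-2\sC_S(u,P_tu)+\sC_S(u),
\]
while $2\sC_S(u,P_tu)\le c\,\sC_S(u)+c^{-1}\sC_S(P_tu)\le c\,\sC_S(u)+P_t\sC_S(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
\emph{Proof of {\rm(i)}.} If $K=0$, apply Lemma \ref{lem:comm} with $S=\Lambda^s$ and integrate against $\nu(dt)$. If $K>0$, let $T:=(\log2)/(2K)$ and
\[
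S:=S_{(0,T)},\quad S':=S_{[T,\infty)},\quad a:=\int_0^T(e^{2Kt}-1)\,\nu(dt),\quad b:=\nu([T,\infty)).
\]
Integrating Lemma \ref{lem:comm} over $t\in(0,T)$ gives $\sG_{S,S}\ge-\frac a2\sC_S$ and $\sG_{S,S'}\ge-\frac a2\sC_{S'}$.

For $\sG_{S',S'}$ we use the computation of Lin and Yau for graphs \cite{LinYau}. Write $S'=b(\Pi-{\rm Id})$, where $\Pi$ is a Markov kernel, and let $w:=u-u(x)$. As $S'$ annihilates constants, \eqref{eq:G} gives
\[
\frac4{b^2}\sG_{S',S'}(u)(x)=\iint\big(w(y')-2w(y)\big)^2\,\Pi(y,dy')\,\Pi(x,dy)+2(\Pi w)^2(x)-2\Pi(w^2)(x).
\]
Since $\sC_{S'}(u)(x)=\frac b2\Pi(w^2)(x)$, we get $\sG_{S',S'}\ge-b\,\sC_{S'}$. By Lemma \ref{lem:sym},
\[
\Gamma_2=\sG_{S,S}+2\sG_{S,S'}+\sG_{S',S'}\ge-(a+b)(\sC_S+\sC_{S'})=-(a+b)\Gamma_1 .
\]
Finally, $\min\{e^r-1,1\}\le2(1-e^{-r})$ for $r\ge0$, so $a+b\le2\int_0^\infty(1-e^{-2Kt})\,\nu(dt)=2(2K)^s$.

\emph{A bound for closed manifolds.} Let $M$ be closed, let $\lambda_1>0$ be its spectral gap, and let $\bar\mu:=\mu/\mu(M)$. Choose $t_0$ such that $\frac12\le\mu(M)H_t\le2$ for $t\ge t_0$. Recall that $\int_M\Gamma_1(v)\,d\mu=\|(-\Delta)^{s/2}v\|_{L^2}^2$. For $t\ge t_0$, Lemma \ref{lem:comm} gives
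\begin{align*}
\Gamma_1(P_tu)&\le e^{2Kt_0}P_{t_0}\Gamma_1(P_{t-t_0}u)\le2e^{2Kt_0}\int_M\Gamma_1(P_{t-t_0}u)\,d\bar\mu\\
&\le2e^{2Kt_0-2\lambda_1(t-t_0)}\int_M\Gamma_1(u)\,d\bar\mu\le4e^{2Kt_0-2\lambda_1(t-t_0)}P_t\Gamma_1(u).
\end{align*}
So for $S=\Lambda^s$ and every $t>0$, inequality \eqref{eq:comm} holds with
\[
c(t):=\min\big\{e^{2Kt},\,4e^{2Kt_0-2\lambda_1(t-t_0)}\big\},
\]
which does not depend on $s$. Integrating the second claim of Lemma \ref{lem:comm}, we obtain
\begin{equation}\label{eq:kappa}
\kappa_s(M)\ge\frac12\int_0^\infty\big(1-c(t)\big)\,\nu(dt).
\end{equation}

\emph{Proof of {\rm(ii)}.} When $K=0$ we have $\mu(M)H_{D^2}(y,y)\le C_n$ by \cite{LiYau}, and $\lambda_1\ge\pi^2/D^2$ by \cite{ZY}. The eigenfunction expansion gives $|\mu(M)H_t-1|\le C_ne^{-\lambda_1(t-D^2)}$ for $t\ge D^2$, so we may take $t_0=C_n'D^2$. Then $c\le1$ everywhere and $c\le\frac12$ on $[t_0+D^2,\infty)$. The claim follows from \eqref{eq:kappa}, \eqref{eq:nu} and $1/\Gamma(1-s)\ge1-s$.

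\emph{Proof of {\rm(iii)}.} The function $c$ is bounded, tends to $0$ at infinity, and satisfies $1-c(t)=-2Kt+O(t^2)$ near $0$. By \eqref{eq:nu}, the right side of \eqref{eq:kappa} tends to $\frac12$ as $s\downarrow0$ and to $-K$ as $s\uparrow1$. When $\min\Ric\le0$ we may take $K=-\min\Ric$. This gives both lower bounds.

For the upper bounds, note that the operators $\Lambda^s$ are equicontinuous on $C^\infty(M)$. They converge strongly to $\Delta$ as $s\uparrow1$, and to $S_0f:=\int_Mf\,d\bar\mu-f$ as $s\downarrow0$. By \eqref{eq:G}, for fixed $u$ the functions $\Gamma_1(u)$ and $\Gamma_2(u)$ converge to the corresponding expressions for the limit operator.

For $s\uparrow1$, choose $x$ and $u$ so that $\nabla^2u(x)=0$ and $\nabla u(x)$ is a unit vector realizing $\min\Ric$. Bochner's formula gives $\limsup\kappa_s\le\min\Ric$. For $s\downarrow0$, take $u$ with $\int_Mu\,d\bar\mu=0$ and $\int_Mu^2d\bar\mu=1$. Then $\sC_{S_0}(u)=\frac12(1+u^2)$ and $\sG_{S_0,S_0}(u)=\frac12+\frac12\sC_{S_0}(u)$. Hence
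\[
\limsup_{s\downarrow0}\kappa_s(M)\le\frac12+\frac1{1+\|u\|_{L^\infty}^2},
\]
and $\|u\|_{L^\infty}$ can be taken arbitrarily large.
\end{proof}

\appendix
\section{}

The two estimates below use only the Davies-Gaffney inequality and interior regularity on a fixed relatively compact set. In particular, they need no curvature bound.

\begin{lemma}\label{lem:tail}
There is $C=C(M,s,x)$ such that, for all $R\ge2$ and $z>0$,
\begin{equation}\label{eq:slice}
\|\Phi(\cdot,z)\|_{L^2(M\setminus B_R(x))}\le C(z/R)^{2s},
\end{equation}
and
\[
\int_{\{\rho\ge R\}}\frac{\Phi^2}{z^2}\,dm\le CR^{-2s}.
\]
\end{lemma}

\begin{proof}
Let $f$ vanish on $B_R(x)$, with $\|f\|_{L^2(M)}=1$. The Davies-Gaffney inequality \cite[Chapter 12]{Gri} gives
\[
\|P_tf\|_{L^2(B_1(x))}\le e^{-(R-1)^2/4t}\le e^{-R^2/16t}.
\]
Extended by zero to $t\le0$, the function $P_tf$ solves the heat equation on $B_1(x)\times\R$. The interior $L^2$-$L^\infty$ estimate on $B_1(x)\times(t-1,t]$ yields $|P_tf(x)|\le Ce^{-R^2/16t}$. By \eqref{eq:poisson},
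\[
|\cP_zf(x)|\le Cz^{2s}\int_0^\infty e^{-R^2/16t}\frac{dt}{t^{1+s}}=C'(z/R)^{2s},
\]
and \eqref{eq:slice} follows by duality.

Next let $f\in L^2(M)$ and $z\ge1$. The interior estimate for $L$ on $B_1(x)\times(z-\frac12,z+\frac12)$ has a constant independent of $z$, and gives $|\cP_zf(x)|\le C\|f\|_{L^2}$. So $\|\Phi(\cdot,z)\|_{L^2(M)}\le C$ for $z\ge1$. Therefore
\[
\int_{\{\rho\ge R\}}\frac{\Phi^2}{z^2}\,dm\le C\int_0^R(z/R)^{4s}\frac{dz}{z^{1+2s}}+C\int_R^\infty\frac{dz}{z^{1+2s}}\le CR^{-2s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $\Omega\subset M$ be open, connected and relatively compact, and let $x,x'\in\Omega$. There is $C$ such that $\Phi_x\le C\Phi_{x'}$ outside $\overline\Omega\times(0,1)$.
\end{lemma}

\begin{proof}
For each $y$, the function $(p,z)\mapsto\cP_z(p,y)$ is positive and $L$-harmonic. Harnack's inequality on $\Omega\times(z-\frac12,z+\frac12)$ gives the claim for $z\ge1$, uniformly in $y$ and $z$.

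Now let $z<1$ and $y\notin\overline\Omega$. Extended by zero to $t\le0$, the function $(p,t)\mapsto H_t(p,y)$ is a nonnegative solution of the heat equation on $\Omega\times\R$. Apply the interior estimate for its time derivative, and then the parabolic Harnack inequality. For $t\le1$ we get, uniformly in $y$,
\[
H_t(x,y)\le Ct\inf_{2\le\tau\le3}H_\tau(x,y)\le Ct\,\cP_1(x,y).
\]
Also $\int_1^\infty H_t(x,y)\,t^{-1-s}dt\le C\cP_1(x,y)$, directly from \eqref{eq:poisson}. Hence
\[
\cP_z(x,y)\le Cz^{2s}\cP_1(x,y)\le Cz^{2s}\cP_1(x',y)\le C\cP_z(x',y).
\]
The last step holds because $z^{-2s}\cP_z(x',y)$ is decreasing in $z$.
\end{proof}

\end{document}
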